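\documentclass{llncs}
\usepackage{amsmath,amssymb}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\subcase}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Extending Partial Visibility Representations of $st$-Graphs: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{bar visibility representation} of a digraph draws the vertices as horizontal segments so that $(u,v)$ is an edge exactly when $u$ sees $v$ upwards through a corridor of positive width.
Chaplick, Gu\'spiel, Gutowski, Krawczyk, and Liotta proved that $O(n\log^2 n)$ time suffices to decide whether prescribed bars for some vertices of a planar $st$-graph extend to a rectangular representation of the whole graph.
We give a simpler proof, which also improves the bound to an optimal $O(n\log n)$.
The main observation is that the position of a face has to be compared only with those of its neighbours and of the faces on two paths of the dual graph.
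This removes the need for dominance drawings and persistent search trees.
\end{abstract}

\section{Introduction}

Drawing vertices as objects and edges as lines of sight is one of the oldest ideas in graph drawing.
For horizontal segments and vertical lines of sight, the basic theory is due to Wismath~\cite{Wismath}, Tamassia and Tollis~\cite{TT}, and Rosenstiehl and Tarjan~\cite{RT}.

A \emph{bar} is an open horizontal segment of positive length.
Within a family of disjoint bars, two bars \emph{see} each other if some non-empty open axis-parallel rectangle has its bottom side along one of them, has its top side along the other, and meets no bar.
A \emph{bar visibility representation} of a digraph $G$ gives the vertices disjoint bars so that $(u,v)$ is an edge if and only if the bars of $u$ and $v$ see each other and that of $u$ is the lower one.
It is \emph{rectangular} if one bar is strictly lowest, one is strictly highest, and these two have the same $x$-projection, which contains the $x$-projections of all other bars.
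The digraphs with such a representation are the \emph{planar $st$-graphs}~\cite{TT}: the acyclic digraphs with a single source $s$ and a single sink $t$ that can be embedded in the plane with both on the outer face.

In an extension problem, a part of the drawing comes with the input.
For planar drawings this problem is solvable in linear time if edges are curves~\cite{Angelini}, and is $\mathsf{NP}$-hard if they are straight~\cite{Patrignani}.
Efficient algorithms are also known for upward drawings of planar $st$-graphs~\cite{DDF} and for rectangular duals with given contact orientations~\cite{Duals}.
The question for bars was raised by Chaplick, Gu\'spiel, Gutowski, Krawczyk, and Liotta~\cite{CGGKL}.
They showed that it is $\mathsf{NP}$-complete for undirected graphs, and their main theorem is an $O(n\log^2 n)$-time algorithm for the following problem.

\smallskip
\noindent\underline{Rectangular Bar Visibility Representation Extension for $st$-graphs}:\smallskip\\
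\textbf{Input:} A planar $st$-graph $G$, a set $V'$ of \emph{fixed} vertices, and a bar $\psi'(v)$ for each $v\in V'$.\\
\textbf{Question:} Is there a rectangular bar visibility representation of $G$ that agrees with $\psi'$ on $V'$?
\smallskip

We know of no other proof of their theorem. We prove it in a stronger form.

\begin{theorem}\label{th:main}
For a planar $st$-graph with $n$ vertices, $O(n\log n)$ time suffices to solve the problem above and to construct an extension if there is one.
\end{theorem}

The outline of our algorithm comes from~\cite{CGGKL}: heights are chosen separately, the $SPQR$-tree is processed with four types of solution per node, a parallel node is solved by counting gaps, and a rigid node by a 2-CNF formula with two variables per face.
We use none of the lemmas of that paper, and we simplify the argument in two places.

The first is the hardest step, the rigid node.
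The formula in~\cite{CGGKL} constrains pairs of faces joined by a path in the dual, and there can be quadratically many of them.
It is compressed there by taking a dominance drawing of the dual and sweeping it with a hierarchy of persistent balanced search trees.
We show that these pairs need not be examined at all: apart from its neighbours, a face has to be compared only with initial segments of its leftmost and rightmost dual paths.
Initial segments of paths are encoded by repeated doubling.

The second is the description of representations.
We regard a representation as a moving path from $s$ to $t$, and we turn fixed vertices into fixed edges.
One substitution lemma then does the work of the five tiling lemmas of~\cite{CGGKL}, and constraints occur on edges only.

Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:main} proves Theorem~\ref{th:main}, and Section~\ref{sec:concl} shows that the bound is optimal.
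Four routine lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Comparisons and arithmetic on coordinates take unit time.
The input graph is simple and has at least one edge; auxiliary graphs may have parallel edges.
All paths are directed.
In an acyclic digraph, $u\preceq v$ means that there is a path from $u$ to $v$, and $u\prec v$ means that moreover $u\neq v$.
A \emph{valuation} is a real function on the vertices that strictly increases along every edge.
The source and the sink of a planar $st$-graph are its \emph{poles}, and the other vertices are \emph{inner}.

We use three standard tools.

\subcase{Plane $st$-graphs}~\cite{TT,DT88,Book}.
An \emph{$st$-embedding} is a planar embedding with both poles on the outer face, and a graph $K$ with such an embedding is a \emph{plane $st$-graph}.
The embedding is realized by an \emph{upward} drawing, in which each edge is a strictly rising curve.
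Thus the edges entering a vertex are consecutive around it and ordered from left to right, and so are the edges leaving it.
Each inner face is bounded by two paths.
The outer face is split into a left part $s^*$ and a right part $t^*$, which count as two faces.
Let $e^-$ and $e^+$ be the faces to the left and to the right of an edge $e$.
The \emph{dual} $K^*$ has the faces as vertices and an edge $(e^-,e^+)$ for every edge $e$ of $K$.
It is a plane $st$-graph with source $s^*$ and sink $t^*$.

\subcase{$SPQR$-trees}~\cite{DT96,GM}.
For a simple planar $st$-graph $G$ one can compute in linear time a rooted tree with the following properties.
Each node $\mu$ stands for a subgraph $G_\mu$ that is a planar $st$-graph with poles $s_\mu,t_\mu$.
The root stands for $G$, and the leaves ($Q$-nodes) stand for single edges.
An inner node $\mu$ has a \emph{skeleton} $K$, a planar $st$-graph with the same poles, whose edges correspond to the children of $\mu$.
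Writing $G_e$ for the graph of the child that corresponds to $e$, we obtain $G_\mu$ from $K$ by replacing each $e$ with $G_e$, whose source and sink are the tail and head of $e$.
The skeletons have linear total size, each has at least two edges, and they are of three kinds.
\begin{itemize}
\item \emph{$S$-node:} $K$ is a path.
\item \emph{$P$-node:} $K$ consists of parallel edges. At most one $G_e$ is a single edge. In every other $G_e$ the poles are non-adjacent and the inner vertices induce a connected graph.
\item \emph{$R$-node:} $K$ with an added edge $(s_\mu,t_\mu)$ is simple and $3$-connected. So $K$ has just two $st$-embeddings, which can be found in linear time.
\end{itemize}

\subcase{2-CNF formulas}~\cite{APT}.
In linear time one can find a satisfying assignment of a 2-CNF formula or determine that there is none.
Note that any condition on two Boolean variables can be written with at most four 2-clauses.

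\medskip
The following lemma will supply both the vertical and the horizontal coordinates. Its proof is in Appendix~\ref{app:prelim}.

\begin{lemma}[Valuation Lemma]\label{lem:valuation}
Let each vertex $f$ of an acyclic digraph be given a non-empty interval $X(f)\subseteq\mathbb{R}$ of any kind.
There is a valuation $\chi$ with $\chi(f)\in X(f)$ for all $f$ if and only if $\inf X(f)<\sup X(g)$ whenever $f\prec g$.
In linear time one can test this and find $\chi$.
\end{lemma}

The two \emph{extreme paths} from a vertex of a plane $st$-graph lead to the sink.
One always takes the leftmost outgoing edge, and the other always takes the rightmost.
It is classical that they enclose everything reachable from that vertex; see~\cite{KR} for the lattice setting and~\cite{DDF} for their use in another extension problem.
We need the following form of this fact.

\begin{lemma}[Cone Lemma]\label{lem:cone}
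Let $f\prec g$ in a plane $st$-graph.
If $g$ is on neither extreme path from $f$, then $f\preceq h$ for every edge $(h,g)$.
\end{lemma}

\begin{proof}
Fix an upward drawing.
A path from $f$ cannot get to the left of the leftmost path, since it would have to leave a vertex to the left of its leftmost outgoing edge.
The same holds on the right.
So $g$ lies in the open region between the two extreme paths, while the source does not.
Hence a path from the source to $g$ with last edge $(h,g)$ meets an extreme path, and by planarity it does so in a vertex $w$.
As $w\neq g$, we have $f\preceq w\preceq h$.
\qed
\end{proof}

\section{Rectangular bar visibility representations of $st$-graphs}\label{sec:main}

We first restate the problem in terms of paths, then solve it node by node in the $SPQR$-tree, and finally bound the running time.

\subsection{Structural properties}\label{sec:structure}

A vertical line moving across a rectangular representation meets, at each generic position, the bars of a path from $s$ to $t$.
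Accordingly, a \emph{sweep} of a planar $st$-graph over $[p,q)$, where $p<q$, assigns to each $x\in[p,q)$ a path $\pi(x)$ from the source to the sink so that:
\begin{enumerate}
\item for every edge $e$, the set $J(e)=\{x: e\in\pi(x)\}$ is a non-empty finite union of intervals of the form $[a,b)$;
\item for every vertex $v$, the set $I(v)=\{x: v\in\pi(x)\}$ is an interval.
\end{enumerate}
The next three lemmas are proved in Appendix~\ref{app:structure}.
The first says that a representation is a sweep together with an independent choice of heights.

\begin{lemma}[Sweep Lemma]\label{lem:sweep}
Let $G$ be a simple planar $st$-graph.
The bars $(l(v),r(v))\times\{y(v)\}$, $v\in V(G)$, form a rectangular bar visibility representation of $G$ if and only if $y$ is a valuation of $G$ and some sweep of $G$ has $I(v)=[l(v),r(v))$ for all $v$.
\end{lemma}

The second is the classical construction of~\cite{TT,RT}, together with its converse.

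\begin{lemma}[Face Lemma]\label{lem:face}
Let $K$ be a planar $st$-graph.
The sweeps of $K$ over $[p,q)$ in which every $J(e)$ is an interval are exactly those given by
\[ J(e)=[\chi(e^-),\chi(e^+)), \]
where $\chi$ is a valuation of the dual of some $st$-embedding of $K$, with $\chi(s^*)=p$ and $\chi(t^*)=q$.
\end{lemma}

In particular, every planar $st$-graph has a sweep over every $[p,q)$: number the faces in topological order and rescale.

The third relates sweeps to the $SPQR$-tree.
Call a skeleton edge $e$ \emph{divisible} if it belongs to a $P$-node and $G_e$ is a single edge.

\begin{lemma}[Substitution Lemma]\label{lem:subst}
Let $\mu$ be an inner node with skeleton $K$.
The sweeps of $G_\mu$ over $[p,q)$ are exactly those obtained as follows.
Take a sweep $\pi$ of $K$ over $[p,q)$ in which $J(e)$ is an interval for every non-divisible edge $e$.
For each such $e$ take a sweep $\pi_e$ of $G_e$ over $J(e)$, and replace $e$ by $\pi_e(x)$ in every path $\pi(x)$ that contains $e$.
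\end{lemma}

\subsection{Algorithm}\label{sec:algorithm}

By the Sweep Lemma we need a valuation with the prescribed heights and a sweep with the prescribed intervals.
The Valuation Lemma settles the heights in linear time: let $X(v)$ be the prescribed height if $v$ is fixed, and $\mathbb{R}$ otherwise.

To find the sweep, replace each fixed vertex $v$, poles included, by a \emph{fixed edge} $(v',v'')$.
Here $v'$ takes the edges entering $v$, and $v''$ takes those leaving $v$.
Since each of these two groups is consecutive around $v$, the result is a simple planar $st$-graph with at most $2n$ vertices.
Its sweeps correspond to those of the old graph, with $J(v',v'')=I(v)$.
From now on $G$ is the new graph, and a sweep of a subgraph is \emph{valid} if each fixed edge in that subgraph gets its prescribed interval.
We compute the $SPQR$-tree of $G$.
A fixed edge is the only edge leaving its tail, so it is never divisible.

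For a node $\mu$, let $F_\mu$ be the set of pairs $(p,q)$ such that $G_\mu$ has a valid sweep over $[p,q)$.
If $G_\mu$ has no fixed edge, then $\mu$ is \emph{free} and $F_\mu$ contains all pairs with $p<q$.
Otherwise $\mu$ is \emph{anchored}, and its \emph{core} $[l_\mu,r_\mu)$ is the smallest interval that contains the prescribed intervals of all fixed edges of $G_\mu$.
Every pair in $F_\mu$ then has $p\leq l_\mu$ and $q\geq r_\mu$.
A pair satisfying these inequalities is \emph{left-loose} if $p<l_\mu$ and \emph{right-loose} if $q>r_\mu$; these two bits are its \emph{type}.
Two pairs of the same type are related by an increasing bijection of $\mathbb{R}$ that is the identity on the core, and such a map preserves valid sweeps.
Hence $F_\mu$ is a union of types, which we call \emph{feasible}.
To find them it suffices to test the four pairs with $p\in\{l_\mu-1,l_\mu\}$ and $q\in\{r_\mu,r_\mu+1\}$.

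We do this bottom-up.
For an anchored leaf, $F_\mu=\{(l_\mu,r_\mu)\}$.
Let $\mu$ be an inner node with skeleton $K$.
An edge $e$ of $K$ inherits from its child the name free or anchored, and the data $l_e,r_e,F_e$.
Let $[p,q)$ contain the cores of all anchored edges.
By the Substitution Lemma, $(p,q)\in F_\mu$ if and only if the following task has a solution:
\begin{quote}
Find a sweep of $K$ over $[p,q)$ in which, for each non-divisible edge $e$, the set $J(e)$ is an interval whose pair of ends lies in $F_e$.
\end{quote}

\subcase{Case S. $\mu$ is an $S$-node.}
The only sweep of a path has $J(e)=[p,q)$ for all $e$, so we check that $(p,q)\in F_e$ for all $e$.

\subcase{Case P. $\mu$ is a $P$-node.}
A sweep of $K$ is just a partition of $[p,q)$ into the sets $J(e)$.
Sort the anchored edges as $e_1,\dots,e_k$ by the left ends of their cores $[l_i,r_i)$, and put $r_0=p$ and $l_{k+1}=q$.
If two cores overlap, there is no solution.
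Otherwise the \emph{gaps} $[r_i,l_{i+1})$, $0\leq i\leq k$, make up the rest of $[p,q)$.
Let $m$ be the number of free edges, or $m=\infty$ if there is a divisible edge.
Given a type for each $e_i$, say that gap $i$ is \emph{entered} if $e_i$ is right-loose or $e_{i+1}$ is left-loose.
We claim that the task is solvable if and only if feasible types can be chosen so that:
\begin{enumerate}
\item[(a)] no empty gap is entered;
\item[(b)] at most $m$ non-empty gaps are not entered;
\item[(c)] if $m>0$, then some gap is non-empty.
\end{enumerate}
The sets $J(e)$ are non-empty and disjoint, and the anchored ones are intervals containing their cores.
This gives (a) and (c).
It also gives (b), since a gap that is not entered must be covered by free edges, and a non-divisible free edge meets only one gap.
Conversely, by (b) and (c) we can distribute all free edges among the non-empty gaps so that each of these gaps is entered or receives an edge; a divisible edge goes to all of them.
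Cut each non-empty gap into one piece for every edge it received, and one end piece for every neighbour that enters it.
By (a), each $e_i$ gets an interval of the chosen type.

Whether gap $i$ is entered depends only on the types of $e_i$ and $e_{i+1}$.
So minimizing the count in (b) subject to (a) is a shortest path problem in a layered graph, with one layer of at most four types for each $e_i$.
It takes linear time.

\subcase{Case R. $\mu$ is an $R$-node.}
We try both $st$-embeddings of $K$; fix one.
By the Face Lemma we seek a valuation $\chi$ of $K^*$ with $\chi(s^*)=p$, $\chi(t^*)=q$, and $(\chi(e^-),\chi(e^+))\in F_e$ for every anchored edge $e$.
Call such a $\chi$ a \emph{solution}.
Every solution satisfies $\alpha\leq\chi\leq\beta$, where
\begin{align*}
\alpha(f)&=\max\bigl(\{p\}\cup\{r_e: e\text{ anchored},\ e^+\preceq f\}\bigr),\\
\beta(f)&=\min\bigl(\{q\}\cup\{l_e: e\text{ anchored},\ f\preceq e^-\}\bigr).
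\end{align*}
Both functions are non-decreasing along the edges of $K^*$, and each is computed in one pass over $K^*$.
Note that $\alpha(s^*)=p$ and $\beta(t^*)=q$.
If $\alpha(f)>\beta(f)$ for some face $f$, we reject the embedding.

For each face $f$ we introduce a variable $A_f$, meaning $\chi(f)=\alpha(f)$, and a variable $B_f$, meaning $\chi(f)=\beta(f)$.
The first constraint makes these meanings consistent.
\begin{description}
\item[(C1)] $A_{s^*}$ and $B_{t^*}$ are true. If $\alpha(f)=\beta(f)$, then $A_f$ and $B_f$ are both true; otherwise they are not both true.
\end{description}
Under (C1), the values in $[\alpha(f),\beta(f)]$ that agree with $A_f$ and $B_f$ form a non-empty interval $X(f)$, which is one endpoint or the whole interior. We have
\[
\inf X(f)=\begin{cases}\beta(f)&\text{if }B_f,\\ \alpha(f)&\text{otherwise,}\end{cases}
\qquad
\sup X(f)=\begin{cases}\alpha(f)&\text{if }A_f,\\ \beta(f)&\text{otherwise.}\end{cases}
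\]
For an anchored edge $e$ we have $\beta(e^-)\leq l_e$, so $\chi(e^-)=l_e$ exactly when $B_{e^-}$ is true and $\beta(e^-)=l_e$.
Likewise, $\chi(e^+)=r_e$ exactly when $A_{e^+}$ is true and $\alpha(e^+)=r_e$.
Thus $B_{e^-}$ and $A_{e^+}$ determine the type of $(\chi(e^-),\chi(e^+))$.
Each instance of the remaining constraints therefore involves just two variables.
\begin{description}
\item[(C2)] For every anchored edge $e$, the type determined by $B_{e^-}$ and $A_{e^+}$ is feasible for $e$.
\item[(C3)] For every edge $(f,g)$ of $K^*$, $\inf X(f)<\sup X(g)$.
\item[(C4)] If $g\neq f$ lies on an extreme path from $f$ in $K^*$ and $\alpha(g)\leq\beta(f)$, then $B_f\Rightarrow\lnot A_g$.
\end{description}

\begin{lemma}[Rigid Lemma]\label{lem:rigid}
A solution exists if and only if \textup{(C1)--(C4)} are satisfiable.
A satisfying assignment yields a solution in linear time.
\end{lemma}

\begin{proof}
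Given a solution $\chi$, set the variables according to their meaning.
Then (C1) and (C2) hold, and so do (C3) and (C4), because $f\prec g$ implies $\chi(f)<\chi(g)$.

Conversely, take a satisfying assignment.
By (C1) and (C2), any valuation with $\chi(f)\in X(f)$ for all $f$ is a solution.
By the Valuation Lemma it remains to prove $\inf X(f)<\sup X(g)$ for all $f\prec g$.
Fix a path from $f$ to $g$.

If $B_f$ is false, let $(h,g)$ be the last edge of the path.
By (C3),
\[ \inf X(f)=\alpha(f)\leq\alpha(h)\leq\inf X(h)<\sup X(g). \]
If $A_g$ is false, the symmetric argument applies to the first edge.

So let $B_f$ and $A_g$ be true. We must show that $\beta(f)<\alpha(g)$.
If $g$ lies on an extreme path from $f$, this is (C4).
Suppose it does not.
For every edge $(h,g)$ of $K^*$, constraint (C3) gives $\alpha(h)\leq\inf X(h)<\sup X(g)=\alpha(g)$.
The value $\alpha(g)$ is thus not inherited from any predecessor of $g$, so $\alpha(g)=r_e$ for an anchored edge $e$ with $e^+=g$.
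The Cone Lemma, applied in $K^*$ to the edge $(e^-,g)$, gives $f\preceq e^-$.
Therefore
\[ \beta(f)\leq l_e<r_e=\alpha(g), \]
as required.
\qed
\end{proof}

\subsection{Complexity considerations}\label{sec:complexity}

Suppose that the skeleton of an $R$-node has $k$ faces.
Constraints (C1)--(C3) give $O(k)$ clauses.
We express (C4) with $O(k\log k)$ clauses by means of the standard jump pointers (see, e.g.,~\cite{BF}).
We treat leftmost paths; rightmost paths are treated in the same way.

For a face $h\neq t^*$, let $\sigma(h)$ be the head of the leftmost edge leaving $h$ in $K^*$.
Tabulate the partial maps $\sigma_i=\sigma^{2^i}$ for $0\leq i\leq\log_2 k$, using $\sigma_{i+1}=\sigma_i\circ\sigma_i$.
Whenever $\sigma_i(h)$ is defined, introduce a variable $Z_{h,i}$ for the \emph{block} $\sigma(h),\sigma^2(h),\dots,\sigma_i(h)$, and add the clauses
\[
Z_{h,0}\Rightarrow\lnot A_{\sigma(h)},\qquad
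Z_{h,i+1}\Rightarrow Z_{h,i},\qquad
Z_{h,i+1}\Rightarrow Z_{\sigma_i(h),i}.
\]
These clauses allow $Z_{h,i}$ to be true only if $A_g$ is false throughout its block.
They are satisfied if each $Z_{h,i}$ is true exactly in that case.

Since $\alpha$ is non-decreasing, the faces that (C4) pairs with $f$ on its leftmost path are $\sigma(f),\dots,\sigma^d(f)$ for some $0\leq d<k$.
Start with $h=f$ and let $i$ run from $\lfloor\log_2 k\rfloor$ down to $0$.
Whenever $\sigma_i(h)$ is defined and $\alpha(\sigma_i(h))\leq\beta(f)$, add the clause $B_f\Rightarrow Z_{h,i}$ and replace $h$ by $\sigma_i(h)$.
The selected blocks follow the binary expansion of $d$, so they cover exactly these $d$ faces.
Hence the new clauses can be satisfied precisely when (C4) holds, and they are generated in $O(k\log k)$ time.

In all three cases, then, the task for a node with $c$ children takes $O(c\log c)$ time.
The skeletons have total size $O(n)$, so all feasible types are found in $O(n\log n)$ time.
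A valid sweep of $G$ exists if and only if the root is free or has a feasible type.
To construct one, choose a pair in $F_\mu$ for the root $\mu$ and descend the tree, solving the task once more at every inner node for the interval handed down by its parent.
This gives $J(e)$ for all edges of $G$, and $I(v)$ is the union of these sets over the edges at $v$.
Theorem~\ref{th:main} now follows from the Sweep Lemma.
\qed

\section{Concluding Remarks and Open Problems}\label{sec:concl}

The bound in Theorem~\ref{th:main} is optimal for algebraic computation trees.
Let $G$ consist of the edge $(s,t)$ and the paths $s,v_i,t$ for $1\leq i\leq n$, and fix $\psi'(v_i)=(x_i,x_i+1)\times\{i\}$.
An extension exists exactly when $|x_i-x_j|\geq1$ for all $i\neq j$.
This subset of $\mathbb{R}^n$ has $n!$ connected components.
By Ben-Or's theorem~\cite{BenOr}, deciding membership in a subset of $\mathbb{R}^n$ with $N$ components requires depth $\Omega(\log N-n)$, which here is $\Omega(n\log n)$.

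Does linear time suffice if the prescribed endpoints are given in sorted order?
The only obstacle in our algorithm is the encoding of (C4).
Our argument also leaves untouched the question of Chaplick et al.~\cite{CGGKL} whether extension is polynomial for general planar digraphs, with no rectangularity requirement.

\appendix

\section{Preliminaries}\label{app:prelim}

\begin{proof}[of the Valuation Lemma]
The condition is necessary, since $\inf X(f)\leq\chi(f)<\chi(g)\leq\sup X(g)$ for $f\prec g$.
Let $u(f)=\min\{\sup X(g): f\prec g\}$, with $\min\emptyset=\infty$.
This function is computed in reverse topological order, and the condition says that $\inf X(f)<u(f)$ for all $f$.

Assume it holds.
We choose the values in topological order, always with $\chi(f)<u(f)$.
At a vertex $g$, let $z$ be the largest value of $\chi$ on a predecessor, or $-\infty$ if there is none.
Then $z<\sup X(g)$ and $z<u(g)$ by the earlier choices, and $\inf X(g)<u(g)$.
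So the interval $X(g)$ meets $(z,u(g))$, and we take $\chi(g)$ in the intersection.
\qed
\end{proof}

\section{Structural properties}\label{app:structure}

\begin{proof}[of the Sweep Lemma]
Let $V_x=\{v: l(v)\leq x<r(v)\}$.
For small $\varepsilon>0$, the bars of $V_x$ cross the strip $(x,x+\varepsilon)\times\mathbb{R}$ and all other bars miss it.
So the bars are disjoint if and only if the heights within each $V_x$ are distinct.
In that case, two bars see each other if and only if they are consecutive by height in some $V_x$.

In a rectangular representation, $y$ is a valuation, so the lowest bar is that of $s$ and the highest is that of $t$.
Each non-empty $V_x$, ordered by height, is then a path from $s$ to $t$, and every edge lies on one of these paths.
They form the required sweep.

Conversely, given the valuation and the sweep, each non-empty $V_x$ is the vertex set of $\pi(x)$, and heights increase along this path.
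So the bars are disjoint, and the pairs that see each other are the edges of the paths $\pi(x)$, that is, all edges of $G$.
Every path starts at $s$ and ends at $t$, so the representation is rectangular.
\qed
\end{proof}

\begin{proof}[of the Face Lemma]
Let an embedding and $\chi$ be given.
At an inner vertex $v$, consecutive incoming edges share a face, and so do consecutive outgoing edges.
The leftmost edges of the two groups have the same left face, and the rightmost ones have the same right face.
Hence the intervals of the incoming edges partition an interval $I(v)$, and those of the outgoing edges partition the same interval.
Likewise, the intervals at each pole partition $[p,q)$.
For $x\in[p,q)$, the edges with $x\in J(e)$ thus include exactly one edge at each pole, and at each inner vertex either no edge, or one incoming and one outgoing edge.
As $K$ is acyclic, they form a path from $s$ to $t$, and we have a sweep.

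Conversely, take a sweep in which every $J(e)$ is an interval, and any valuation $y$ of $K$.
Draw each edge $e=(u,v)$ vertically from height $y(u)$ to height $y(v)$, at the midpoint of $J(e)$.
Draw each vertex $v$ as the shortest horizontal segment at height $y(v)$ that meets all its edges.
Everything drawn at abscissa $x$ belongs to $\pi(x)$, so there are no crossings.
Contracting the horizontal segments gives an $st$-embedding in which the edges entering a vertex, and those leaving it, are ordered as their intervals.
The intervals of each non-empty group partition $I(v)$.
So whenever two edges are consecutive on the boundary of a face, their intervals have the same end on the side of that face.
Following the boundary, we get a single coordinate $\chi(f)$ for each face $f$, with $\chi(s^*)=p$ and $\chi(t^*)=q$.
Then $J(e)=[\chi(e^-),\chi(e^+))$, and $\chi$ is a valuation because no $J(e)$ is empty.
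\qed
\end{proof}

\begin{proof}[of the Substitution Lemma]
The substitution gives a sweep: every edge is used, and every vertex keeps the interval it has in $\pi$ or, if it is inner in $G_e$, in $\pi_e$.
Conversely, a path between the poles of $G_\mu$ can enter $G_e$ only at its source and leave it only at its sink.
So a sweep of $G_\mu$ induces a sweep $\pi$ of $K$, and it induces a sweep of $G_e$ over $J(e)$ provided that $J(e)$ is an interval.
We check this for every non-divisible $e$.

For an $S$-node, $J(e)=[p,q)$.

For a $P$-node, $J(e)$ is the union of $I(w)$ over the inner vertices $w$ of $G_e$.
These vertices induce a connected graph, and adjacent vertices have intersecting intervals, so the union is an interval.

For an $R$-node, let $e=(u,v)$, and suppose that $x_1<x_2<x_3$ with $x_1,x_3\in J(e)$ and $x_2\notin J(e)$.
Then $u$ and $v$ lie on $\pi(x)$ for all $x\in[x_1,x_3]$.
Let $W$ be the set of vertices of $K$ that lie strictly between $u$ and $v$ on at least one of these paths.
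Since $K$ is simple, $\pi(x_2)$ shows that $W\neq\emptyset$.
A vertex $w\in W$ has $u\prec w\prec v$, so it lies on neither $\pi(x_1)$ nor $\pi(x_3)$, and hence $I(w)\subseteq(x_1,x_3)$.
Every edge at $w$ is used at some point of $I(w)$, so its other end is in $W\cup\{u,v\}$.
Now $W$ contains no pole, and some pole is different from $u$ and $v$, because the poles are non-adjacent in $K$.
Thus $\{u,v\}$ separates $W$ from that pole, even after the edge $(s_\mu,t_\mu)$ is added.
This contradicts $3$-connectivity.
\qed
\end{proof}

\end{document}
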